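\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\W}{\mathcal{W}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\touch}{\rightharpoonup}

\title[The Espresso Fubini-Bruhat Order]{The Espresso Fubini-Bruhat Order:\\ Comparisons, Covers, and Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The space $X_{n,k}$ of spanning line configurations is the flag variety of the Delta Conjecture. It is paved by cells indexed by Fubini words, but the closure of a cell need not be a union of cells. The closed unions of cells are governed by a poset that was introduced by Pawlowski and Rhoades and named the espresso order by Billey and Ryan. Pawlowski and Rhoades asked for a combinatorial description of it. We show that it is defined by explicit inequalities on prefixes of words, and we classify its covering relations. Although the order is not ranked in general, we prove that every open interval is contractible or homotopy equivalent to a sphere, and we determine which case occurs. In particular, the M\"obius function takes only the values $0$ and $\pm1$. These results extend theorems of Ehresmann, Verma, and Bj\"orner--Wachs from permutations to ordered set partitions.
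\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix positive integers $k\le n$. A \textbf{Fubini word} is a word $w=w_1\cdots w_n$ in the alphabet $[k]=\{1,\dots,k\}$ that uses every letter. These words form a set $\W_{n,k}$ in bijection with the ordered partitions of $[n]$ into $k$ blocks, and $\W_{n,n}=S_n$. A position of $w$ is \textbf{initial} if it holds the first occurrence of a letter, and \textbf{redundant} otherwise. The letters in the initial positions, read from left to right, form the \textbf{initial permutation} $\pi(w)\in S_k$.

Pawlowski and Rhoades \cite{PR} introduced the space of \textbf{spanning line configurations}
\[
X_{n,k}=\{(l_1,\dots,l_n)\in(\mathbb P^{k-1})^n \mid l_1+\cdots+l_n=\mathbb C^k\}.
\]
They proved that its cohomology is the generalized coinvariant ring $R_{n,k}$, which Haglund, Rhoades, and Shimozono \cite{HRS} had attached to the Delta Conjecture. They also paved $X_{n,k}$ by affine cells $C_w$ for $w\in\W_{n,k}$, and showed that the classes $[\overline C_w]$ form a basis of $R_{n,k}$. For $k=n$ this is the Schubert basis.

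Unlike a Schubert variety, $\overline C_v$ can meet a cell without containing it. So Bruhat order has two geometric extensions to $\W_{n,k}$. Both appear in \cite[Sec.~9]{PR}, and we use the names given to them by Billey and Ryan \cite{BR}.

\begin{definition}
In the \textbf{medium roast order}, $v\le w$ if $C_w\subseteq\overline C_v$. We say $v$ \textbf{touches} $w$, written $v\touch w$, if $C_w\cap\overline C_v\neq\emptyset$. The \textbf{espresso order} $\preceq$ is the transitive closure of touching.
\end{definition}

Problem 9.5 of \cite{PR} asks for combinatorial descriptions of these orders. The closest earlier work is that of Billey and Ryan \cite{BR,R}. They gave tests for $v\le w$ and for a single touch $v\touch w$, each running over all subsets of $[n]$ of size at most $k$. They also found some families of covering relations. Billey and Konvalinka \cite{BK} realized the medium roast order inside a poset of quilts of alternating sign matrices. None of these results describes the transitive closure $\preceq$. Our first theorem does, using only the two statistics
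\[
r_w(h,t)=\bigl|\{w_1,\dots,w_t\}\cap[h]\bigr|
\qquad\text{and}\qquad
e_w(t,j)=\bigl|\{w_1,\dots,w_t\}\cup\{w_j\}\bigr|.
\]

\begin{theorem}[\textbf{The Espresso Test}]\label{thm:test}
For $v,w\in\W_{n,k}$, we have $v\preceq w$ if and only if
\[
r_v(h,t)\ge r_w(h,t)\quad\text{and}\quad e_v(t,j)\ge e_w(t,j)
\qquad\text{for all } h\in[k] \text{ and } t,j\in[n].
\]
\end{theorem}

Thus $O(n^2)$ inequalities decide each comparison. For permutations the second family is vacuous, and the first is Ehresmann's criterion \cite{E}. The first family was already known to be necessary \cite[Cor.~1.9]{BR}, but it is not sufficient. For example, it holds for $v=1231$ and $w=1123$, while $e_v(1,4)=1<2=e_w(1,4)$.

The test has a geometric form, which also gives a vanishing criterion for Schubert calculus on $X_{n,k}$. Represent a configuration by a $k\times n$ matrix $A$, and write $A[H,J]$ for the submatrix with rows $H$ and columns $J$.

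\begin{corollary}\label{cor:geometry}
The smallest closed union of cells containing $C_v$ is the subset of $X_{n,k}$ defined by
\[
\operatorname{rank}A[[h],[t]]\le r_v(h,t)\quad\text{and}\quad
\operatorname{rank}A[[k],[t]\cup\{j\}]\le e_v(t,j)
\qquad\text{for all }h,t,j.
\]
Furthermore, $[\overline C_w]$ can occur in the product $[\overline C_u]\cdot[\overline C_v]$ only if $r_w\le\min(r_u,r_v)$ and $e_w\le\min(e_u,e_v)$.
\end{corollary}

Next we list all the covers.

\begin{theorem}\label{thm:covers}
Let $v,w\in\W_{n,k}$ and $\pi(v)=\pi_1\cdots\pi_k$. Then $w$ covers $v$ in espresso order if and only if it arises from $v$ by one of the following rules.
\begin{enumerate}
\item \textbf{The Transposition Rule.} Interchange two letters throughout $v$, in such a way that $\pi(w)$ covers $\pi(v)$ in Bruhat order.
\item \textbf{The Pushback Rule.} Replace one redundant occurrence of $\pi_i$ by $\pi_{i-1}$, where $i>1$.
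\item \textbf{The Jump Rule.} Replace the first occurrence of $\pi_i$ by $\pi_{i-1}$, where $i>1$. Here $\pi_i$ must occur at least twice, and each letter that first appears strictly between the first two occurrences of $\pi_i$ must be smaller than $\pi_i$ and occur only once in $v$.
\end{enumerate}
\end{theorem}

The first two rules are those of \cite[Sec.~4]{BR}. The third shows how far $\preceq$ is from being ranked by codimension. By the Jump Rule, $1123\,3^m$ covers $1323\,3^m$, yet the dimension of the cell \emph{increases} by $m$ along this cover.

Verma \cite{V} proved that the M\"obius function of Bruhat order is $(-1)^{\ell(w)-\ell(v)}$. Bj\"orner and Wachs \cite{BW} explained this by showing that open Bruhat intervals are shellable spheres. The espresso order has no length function in general, but the homotopy form of their theorem survives.

\begin{theorem}[\textbf{The Sphere Theorem}]\label{thm:sphere}
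For all $v\prec w$ in $\W_{n,k}$, the open espresso interval $(v,w)$ is contractible or homotopy equivalent to a sphere. Hence $\mu(v,w)\in\{-1,0,1\}$.
\end{theorem}

Theorem~\ref{thm:precise} says which intervals are spheres and gives their dimensions. By contrast, the M\"obius function of the medium roast order is unbounded already for $k=3$, see Example~\ref{ex:medium}. Theorems~\ref{thm:test} and~\ref{thm:covers} solve the problem of Pawlowski and Rhoades for the espresso order. We do not treat the covers of the medium roast order.

Section~\ref{sec:background} fixes notation and states the results that we quote. In Section~\ref{sec:proofs}, we introduce a family of operators on Fubini words and use them to prove the Espresso Test. The same operators give the covering relations in Section~\ref{sec:covers} and the homotopy types in Section~\ref{sec:intervals}.

\section{Background}\label{sec:background}

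For $w\in\W_{n,k}$, let $\alpha_x(w)$ be the position of the first occurrence of the letter $x$, and let $\ini(w)$ be the set of initial positions. We call
\[
a_w(j)=\alpha_{w_j}(w)
\]
the \textbf{anchor} of position $j$, and we call the function $a_w$ the \textbf{shape} of $w$. The shapes are exactly the maps $a:[n]\to[n]$ that have $k$ fixed points and satisfy $a(a(j))=a(j)\le j$. The fixed points are the initial positions. A Fubini word is the same as a shape together with a permutation $\pi(w)\in S_k$.

For $0\le t\le n$, let $d_w(t)=|\ini(w)\cap[t]|$ be the number of distinct letters in $w_1\cdots w_t$. Then $d_w(t)=r_w(k,t)$, and
\begin{equation}\label{eq:e}
e_w(t,j)=\begin{cases}d_w(t)&\text{if }a_w(j)\le t,\\ d_w(t)+1&\text{if }a_w(j)>t.\end{cases}
\end{equation}
It follows that the restriction of $a_w$ to $[m]$ determines, and is determined by, the numbers $e_w(t,j)$ with $t,j\le m$. Also, $r_w$ determines every $\alpha_x(w)$. So $r_w$ and $e_w$ together determine $w$.

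\begin{definition}\cite[Sec.~3]{PR}
Let $M_w$ be the $k\times n$ matrix whose $j$th column is the standard basis vector $\epsilon_{w_j}$. Call a position $(x,j)$ \textbf{free} if $\alpha_x(w)<a_w(j)$ and either $j$ is redundant or $x<w_j$. Let $P_w$ be the set of matrices that agree with $M_w$ outside the free positions. The \textbf{cell} $C_w$ consists of the configurations spanned by the columns of the matrices in $UP_w$, where $U$ is the group of lower unitriangular $k\times k$ matrices.
\end{definition}

The dimension of $C_w$ is $\binom k2$ plus the number of free positions.

In \textbf{Gale order}, $\{x_1<\dots<x_i\}\trianglelefteq\{y_1<\dots<y_i\}$ means that $x_j\le y_j$ for all $j$. \textbf{Bruhat order} on $S_k$ is generated by interchanging two values $x<y$ when $x$ lies to the left of $y$. It is ranked by the inversion number $\ell$. \textbf{Ehresmann's criterion} \cite{E,BB} states that $\pi\le\tau$ if and only if $\{\pi_1,\dots,\pi_i\}\trianglelefteq\{\tau_1,\dots,\tau_i\}$ for all $i$. So for two words with the same initial positions, $r_v\ge r_w$ is equivalent to $\pi(v)\le\pi(w)$.

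Topological statements about a finite poset refer to its order complex, and the empty poset is the sphere $S^{-1}$. The M\"obius function $\mu(v,w)$ is the reduced Euler characteristic of $(v,w)$. A matching in a Hasse diagram is \textbf{acyclic} if no directed cycle arises when the matched edges point up and all other edges point down. Unmatched elements are \textbf{critical}. We will use four standard facts.

\begin{enumerate}
\item[(F1)] \cite[Prop.~1.6]{Q} An order-preserving map $g:P\to Q$ is a homotopy equivalence if $\{x\mid g(x)\le u\}$ is contractible for every $u\in Q$. Also, $P$ is contractible if there are an order-preserving map $f:P\to P$ and an element $x_0$ with $x\le f(x)\ge x_0$ for all $x$ \cite[Sec.~1.5]{Q}.
\item[(F2)] \cite{BW,Bj} For $\pi<\tau$ in the Bruhat order of a Coxeter group, $(\pi,\tau)$ is a sphere of dimension $\ell(\tau)-\ell(\pi)-2$. The closed interval $[\pi,\tau]$ is the face poset of a regular CW complex, with $\pi$ as the empty face.
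\item[(F3)] \cite[Thm.~11.10]{K} Acyclic matchings on the fibers of an order-preserving map combine to an acyclic matching on its domain.
\item[(F4)] \cite{F}, \cite[Thm.~11.13]{K} A regular CW complex with an acyclic matching on its nonempty faces is homotopy equivalent to a CW complex with one $d$-cell for each critical $d$-cell.
\end{enumerate}

\section{Proof of the Espresso Test}\label{sec:proofs}

We compare three relations, given by touching, by rank inequalities, and by elementary moves. This is a familiar strategy for closure orders; see for example Magyar \cite{M}. The main step is Lemma~\ref{lem:greedy}, which produces a single move that works for every target word.

In this section, write $v\sqsubseteq w$ if the inequalities of Theorem~\ref{thm:test} hold. This is a partial order, since $r_w$ and $e_w$ determine $w$. Call $t$ \textbf{tight} for $(v,w)$ if $d_v(t)=d_w(t)$. By \eqref{eq:e}, $v\sqsubseteq w$ if and only if both of the following hold:
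\begin{enumerate}
\item[(R)] $r_v\ge r_w$;
\item[(T)] if $t$ is tight for $(v,w)$ and $a_v(j)\le t$, then $a_w(j)\le t$.
\end{enumerate}

\begin{lemma}\label{lem:ranks}
If $A$ represents a point of $C_w$, then $A[[h],[t]]$ has rank $r_w(h,t)$ and $A[[k],[t]\cup\{j\}]$ has rank $e_w(t,j)$. Consequently, $v\preceq w$ implies $v\sqsubseteq w$.
\end{lemma}

\begin{proof}
These ranks are unchanged by $U$ and by rescaling columns, so let $A\in P_w$. Column $j$ of $A$ is $\epsilon_{w_j}$ plus a combination of the $\epsilon_x$ with $\alpha_x(w)<a_w(j)$. By induction on $t$, the first $t$ columns span $\langle\epsilon_{w_1},\dots,\epsilon_{w_t}\rangle$. Column $j$ lies in this subspace exactly when $a_w(j)\le t$. This gives both ranks. Ranks cannot increase in a limit, so $v\touch w$ implies $v\sqsubseteq w$. The relation $\sqsubseteq$ is transitive, so the last claim follows.
\end{proof}

\begin{lemma}\label{lem:moves}
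Suppose $\alpha_x(v)<\alpha_y(v)$. Then $v\touch w$ in each of the following cases.
\begin{enumerate}
\item We have $x<y$, and $w$ is obtained by interchanging $x$ and $y$ throughout $v$.
\item The letter $y$ occurs at least twice, and $w$ is obtained by changing one $y$ to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_{ij}$ denote a matrix unit, and let $c\in\mathbb C^*$. In case (1), the matrix $(1+cE_{xy})M_v$ lies in $P_v$. Multiply it on the left by $1-c^{-1}E_{yx}\in U$. The columns with letter $y$ become $c\epsilon_x$, and those with letter $x$ become $\epsilon_x-c^{-1}\epsilon_y$. As $c\to0$, the configuration tends to that of $M_w$.

In case (2), let $j$ be the changed position, and put $A=M_v+cE_{xj}$. If $j$ is redundant or $x<y$, then $A\in P_v$. Otherwise $1-cE_{xy}\in U$, and $(1-cE_{xy})A$ differs from $M_v$ only in row $x$ of the redundant columns with letter $y$. These positions are free. So $A$ always represents a point of $C_v$, and this point tends to the configuration of $M_w$ as $c\to\infty$.
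\end{proof}

A \textbf{bubble pass} on a sequence of length $m$ examines the places $(1,2),(2,3),\dots,(m-1,m)$ in turn, and swaps the two entries whenever they are in decreasing order. For $i<m$, the first $i-1$ entries of the output are the first $i$ entries of the input, in some order, with their maximum removed.

\begin{definition}\label{def:phi}
For $v\in\W_{n,k}$ and $p\in[n]$, define a word $\varphi_pv$ as follows. It is undefined if $a_v(p)=1$. Otherwise, let $p'$ be the largest initial position smaller than $a_v(p)$.
\begin{enumerate}
\item If $p$ is redundant, change the anchor of $p$ to $p'$ and keep $\pi(v)$. This is a \textbf{pushback}.
\item If $p$ is initial, let $q$ be the first redundant position with $a_v(q)\ge p$. If there is none, $\varphi_pv$ is undefined. Let $p=b_1<\dots<b_m$ be the initial positions in $[p,q)$, and let $z_1,\dots,z_m$ be their letters. Change the anchor of $p$ to $p'$. Give the anchor $q$ to every redundant position of $v$ whose anchor lies in $[p,q)$. Finally, apply a bubble pass to the factor $z_1\cdots z_m$ of $\pi(v)$. This is a \textbf{sweep} from $p$ that \textbf{lands} at $q$.
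\end{enumerate}
\end{definition}

By the choice of $q$, the positions that receive the anchor $q$ are $q$ itself and some later positions. So a sweep produces a shape, with initial positions $(\ini(v)\setminus\{p\})\cup\{q\}$. For example, if $v=12413423$ and $p=2$, then $q=6$ and $z_1z_2z_3=243$, and $\varphi_2v=11213444$.

We record three properties that follow from the definition.
\begin{itemize}
\item The operator $\varphi_p$ preserves the shape on $[p-1]$ and strictly lowers the anchor of $p$.
\item The shape of $\varphi_pv$, and whether it is defined, depend only on the shape of $v$.
\item A sweep lowers $d_v$ by one on $[p,q)$ and preserves it elsewhere. A pushback preserves $d_v$.
\end{itemize}

\begin{lemma}\label{lem:up}
If $\varphi_pv$ is defined, then $v\prec\varphi_pv$.
\end{lemma}

\begin{proof}
A pushback is a move of type (2) in Lemma~\ref{lem:moves}. A sweep can be carried out in three stages. First, for $i=2,\dots,m$ in turn, interchange the letters currently at $p$ and $b_i$ throughout the word whenever the one at $b_i$ is larger. These are moves of type (1). They leave $\max(z_1,\dots,z_m)$ at $p$, and the first $m-1$ outputs of the bubble pass at $b_2,\dots,b_m$. Second, give each redundant position with anchor in $(p,q)$ the letter at $p$. Third, give position $p$ the letter at $p'$. The last two stages consist of moves of type (2), and the result is $\varphi_pv$.
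\end{proof}

\begin{lemma}[\textbf{The Greedy Lemma}]\label{lem:greedy}
Suppose $v\sqsubseteq w$, and let $p$ be the first position where the shapes of $v$ and $w$ differ. Then $\varphi_pv$ is defined and $\varphi_pv\sqsubseteq w$.
\end{lemma}

\begin{proof}
Every $t<p$ is tight for $(v,w)$. Suppose first that $p$ is redundant in $v$. By (T) with $t=a_v(p)$, we have $a_w(p)<a_v(p)$. The two words have the same initial positions before $p$, so $p'$ exists and $a_w(p)\le p'$. The pushback preserves $r_v$ and changes only the anchor of $p$. Thus (R) and (T) continue to hold.

Now suppose that $p$ is initial in $v$. Then it is redundant in $w$, so $p>1$ and $a_w(p)\le p'$. Both words have $k$ initial positions, so $\ini(w)\setminus\ini(v)$ is nonempty. Each $j$ in this set has $a_w(j)=j>p$, and therefore $a_v(j)\ge p$ by (T) with $t=p-1$. Hence the landing position $q$ exists and is at most every such $j$. In particular,
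\begin{equation}\label{eq:inclusion}
\ini(w)\cap[p,q)\subseteq\{b_2,\dots,b_m\}.
\end{equation}
Put $u=\varphi_pv$.

\emph{Condition} (R) \emph{for} $(u,w)$. If $t\notin[p,q)$, then $u_1\cdots u_t$ and $v_1\cdots v_t$ use the same letters. Let $t\in[p,q)$, and let $b_1,\dots,b_i$ be the initial positions of $v$ in $[p,t]$. The letters of $u_1\cdots u_t$ are those of $v_1\cdots v_t$ other than $z=\max(z_1,\dots,z_i)$. For $h<z$ this gives $r_u(h,t)=r_v(h,t)\ge r_w(h,t)$. For $h\ge z$, it combines with \eqref{eq:inclusion} to give
\[
r_u(h,t)=r_v(h,p-1)+i-1\ \ge\ r_w(h,p-1)+\bigl|\ini(w)\cap[p,t]\bigr|\ \ge\ r_w(h,t).
\]

\emph{Condition} (T) \emph{for} $(u,w)$. Let $t$ be tight for $(u,w)$, and let $a_u(j)\le t$. If $j=p$, then $a_w(p)\le p'=a_u(p)\le t$. If $j\le t$, then $a_w(j)\le j\le t$. So assume $j\neq p$ and $j>t$, and note that $a_v(j)\le a_u(j)\le t$. If $t\notin[p,q)$, then $t$ is tight for $(v,w)$, and (T) gives $a_w(j)\le t$. Finally, let $t\in[p,q)$. The only positions of $u$ with anchors in $[p,q)$ are $b_2,\dots,b_m$, and each is its own anchor. Since $a_u(j)\le t<j$, we conclude that $a_u(j)\le p-1$. So $a_v(j)\le p-1$, and (T) for $(v,w)$ gives $a_w(j)\le p-1$.
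\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
By Lemma~\ref{lem:ranks}, it remains to show that $v\sqsubseteq w$ implies $v\preceq w$. If the shapes agree, then $\pi(v)\le\pi(w)$, and moves of type (1) lead from $v$ to $w$. Otherwise, Lemmas~\ref{lem:up} and~\ref{lem:greedy} give $v\prec\varphi_pv\sqsubseteq w$. The shape of $\varphi_pv$ is lexicographically smaller than that of $v$, so $\varphi_pv\preceq w$ by induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geometry}]
Any closed union of cells that contains $C_v$ must contain $Y_v=\bigcup_{w\succeq v}C_w$. By Lemma~\ref{lem:ranks} and Theorem~\ref{thm:test}, $Y_v$ is defined by the stated rank conditions, so it is closed.

A linear extension of $\preceq$ filters $Y_v$ by closed subsets whose successive differences are cells. So the Borel--Moore homology of $Y_v$ is spanned by the classes $[\overline C_w]$ with $w\succeq v$ \cite[App.~B]{Fu}. The product of $[\overline C_v]$ with any cohomology class of $X_{n,k}$ comes from this homology group. The same holds for $u$. Since the classes $[\overline C_w]$ form a basis, only words $w$ above both $u$ and $v$ can occur in the product.
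\end{proof}

From now on we identify $\sqsubseteq$ with $\preceq$. Comparing the numbers $e(t,j)$ for $t,j\le m$ gives the following consequence.

\begin{corollary}\label{cor:squeeze}
If $v\preceq u\preceq w$ and the shapes of $v$ and $w$ agree on $[m]$, then the shape of $u$ agrees with them on $[m]$.
\end{corollary}

\section{Covering Relations}\label{sec:covers}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
If $v$ and $w$ have the same shape, then so does every word between them. The interval $[v,w]$ is then isomorphic to the Bruhat interval $[\pi(v),\pi(w)]$. So the covers that preserve shape are exactly those of the Transposition Rule.

Suppose $w$ covers $v$ and has a different shape. By Lemmas~\ref{lem:up} and~\ref{lem:greedy}, $w=\varphi_pv$ for some $p$. If $p$ is redundant, this is the Pushback Rule. If $p$ is initial, then the chain of moves in the proof of Lemma~\ref{lem:up} has only one step, so its first two stages are empty. This says that $z_2,\dots,z_m$ are smaller than $z_1$ and that each occurs only once. Then $q$ is the second occurrence of $z_1$, and we have the Jump Rule.

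Conversely, let $w$ arise from $v$ by the Pushback Rule at position $p$, and let $v\preceq u\preceq w$. Then $r_v=r_u=r_w$. Every $t$ is tight, so (T) gives $a_v\ge a_u\ge a_w$. The shapes of $v$ and $w$ differ only at $p$, where their values are consecutive initial positions. Hence $u=v$ or $u=w$.

Finally, let $w$ arise by the Jump Rule, applied to a letter $x$ whose first two occurrences are at $p<q$. Then $w=\varphi_pv$. Let $v\preceq u\preceq w$. The three shapes agree on $[p-1]$ by Corollary~\ref{cor:squeeze}. If $p\notin\ini(u)$, the Greedy Lemma gives $w\preceq u$, so $u=w$. We assume that $p\in\ini(u)$ and show that $u=v$.

Unless $h\ge x$ and $p\le t<q$, we have $r_v(h,t)=r_w(h,t)$, and so $r_u(h,t)$ has this value too. Therefore $\alpha_y(u)=\alpha_y(v)$ whenever $y<x$ or $\alpha_y(v)\notin[p,q]$. By the hypothesis of the Jump Rule, this includes every $y\ne x$. Since $p\in\ini(u)$, we also have $\alpha_x(u)=p$. Thus $r_u=r_v$, and (T) gives $a_u\le a_v$.

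Let $j$ be redundant in $v$, and put $t=a_v(j)-1$. The hypothesis gives $a_v(j)\notin(p,q]$, so $t\notin[p,q)$ and $t$ is tight for $(u,w)$. Since $a_w(j)\ge a_v(j)>t$, condition (T) forces $a_u(j)>t$. Hence $a_u=a_v$, and $u=v$.
\end{proof}

\begin{example}\label{ex:pentagon}
The interval $[1233,1123]$ has three maximal chains:
\[
1233\prec1223\prec1123,\qquad
1233\prec1232\prec1323\prec1123,\qquad
1233\prec1322\prec1323\prec1123.
\]
It is not ranked. The open interval has two contractible components, so it is homotopy equivalent to $S^0$.
\end{example}

\section{Intervals and the M\"obius Function}\label{sec:intervals}

Fix $v\prec w$, and put $\pi=\pi(v)$ and $\sigma=\pi(w)$. We will replace $(v,w)$ by an order ideal in the product
\[
D=\{\tau\in S_k\mid\tau\ge\pi\}\times\{S\mid S\subseteq[n]\},
\]
and then simplify that ideal by a matching. The poset $D$ is a Bruhat interval in $S_k\times(S_2)^n$ with minimum $\hat0=(\pi,\emptyset)$. By (F2), it is the face poset of a regular CW complex in which $(\tau,S)$ has dimension $\ell(\tau)-\ell(\pi)+|S|-1$.

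Let $v^\tau$ be the word with the shape of $v$ and initial permutation $\tau$. For $S=\{s_1<\dots<s_c\}$, put
\[
g(\tau,S)=\varphi_{s_1}\varphi_{s_2}\cdots\varphi_{s_c}v^\tau
\]
whenever this is defined. The largest position is treated first, so the current word still has the shape of $v$ on $[s]$ when $\varphi_s$ is applied. In particular, $\varphi_s$ acts as a sweep exactly when $s\in\ini(v)$. If $S\neq\emptyset$, then the shapes of $v$ and $g(\tau,S)$ first differ at $\min S$. Any statement about $g(x)$ below includes the assertion that it is defined.

\begin{definition}
A \textbf{presentation} of $w$ is an element $(\tau,S)\in D$ with $g(\tau,S)=w$. Its \textbf{sweep set} is $S\cap\ini(v)$. A presentation is \textbf{rigid} if no other presentation has the same sweep set.
\end{definition}

\begin{theorem}\label{thm:precise}
There is at most one rigid presentation of $w$. If there is none, then $(v,w)$ is contractible and $\mu(v,w)=0$. If $(\tau,S)$ is rigid, then $(v,w)$ is homotopy equivalent to a sphere of dimension $\ell(\tau)-\ell(\pi)+|S|-2$, and
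\[
\mu(v,w)=(-1)^{\ell(\tau)-\ell(\pi)+|S|}.
\]
\end{theorem}

This implies the Sphere Theorem. We prove it after three lemmas. For $x=(\tau,S)$, write $x+p=(\tau,S\cup\{p\})$ and $x-p=(\tau,S\setminus\{p\})$.

\begin{lemma}\label{lem:g}
The domain of $g$ is an order ideal of $D$, and $g$ is order-preserving. Suppose also that $g(x)\preceq u$, where $x=(\tau,S)$, and that the shapes of $v$ and $u$ first differ at $p$. Then $S\subseteq[p,n]$ and $g(x+p)\preceq u$.
\end{lemma}

\begin{proof}
Suppose two words $y\preceq y'$ have the same shape on $[s]$, and $\varphi_sy'$ is defined. Then $y\preceq\varphi_sy'$, and these two shapes first differ at $s$. By the Greedy Lemma, $\varphi_sy$ is defined and $\varphi_sy\preceq\varphi_sy'$. Now let $(\tau,S)\le(\tau',S')$ with $g(\tau',S')$ defined. Start from $v^\tau\preceq v^{\tau'}$ and run through $s\in S'$ in decreasing order. Use the preceding observation if $s\in S$, and Lemma~\ref{lem:up} if $s\notin S$. This yields $g(\tau,S)\preceq g(\tau',S')$.

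For the last claim, we have $v\preceq g(x)\preceq u$, so $S\subseteq[p,n]$ by Corollary~\ref{cor:squeeze}. If $p\notin S$, then the shapes of $g(x)$ and $u$ first differ at $p$. The Greedy Lemma gives $g(x+p)=\varphi_p\,g(x)\preceq u$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $K=\{x\in D\mid g(x)\prec w\}$. Then $g:K\setminus\{\hat0\}\to(v,w)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Only $\hat 0$ maps to $v$, so the map takes values in $(v,w)$. For $u\in(v,w)$, consider $K_u=\{x\ne\hat0\mid g(x)\preceq u\}$. If $u$ has the shape of $v$, then $K_u$ has the maximum $(\pi(u),\emptyset)$. Otherwise, let $p$ be the first position where the shapes differ. By Lemma~\ref{lem:g}, the map $x\mapsto x+p$ preserves $K_u$, and $x\le x+p\ge(\pi,\{p\})\in K_u$. In both cases $K_u$ is contractible, so (F1) applies.
\end{proof}

\begin{lemma}\label{lem:fibers}
The presentations with a given sweep set, if there are any, form a Boolean lattice under the order of $D$, and its covers are covers in $D$. At most one of these lattices has a single element.
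\end{lemma}

\begin{proof}
Let $I$ be the sweep set of some presentation. We show that $I$ determines where the sweeps land, and then describe the possible pushbacks and the possible permutations separately.

\smallskip
\emph{Step 1: landing positions.} In any presentation with sweep set $I$, let $q(s)$ be the landing position of the sweep from $s\in I$. Let $s'<s$ be consecutive elements of $I$. After the sweep from $s$, position $s$ is redundant, and its anchor is the last initial position of $v$ before $s$. This anchor is at least $s'$, and pushbacks at other positions do not change it. Hence $q(s')\le s$.

So the intervals $[s,q(s))$ for $s\in I$ are disjoint. Each sweep lowers $d$ by one on its interval, so their union is
\[
Z=\{t\mid d_v(t)>d_w(t)\}.
\]
Thus $q(s)$ is the least $t>s$ with $t\in I$ or $t\notin Z$. It depends only on $I$ and the shapes of $v$ and $w$.

When the sweep from $s$ takes place, the initial positions before $q(s)$ are still those of $v$. So its bubble pass acts on the places $d_v(s),\dots,d_v(q(s)-1)$ of the initial permutation. These intervals of places are disjoint for distinct $s\in I$. Adding singletons for the remaining places, we obtain a partition of $[k]$ into intervals, which we call \textbf{windows}. Let $L$ be the set of their right endpoints. Then $L$ determines $I$, because
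\begin{equation}\label{eq:I}
I=\{s\in Z\cap\ini(v)\mid d_v(s)-1\in L\}.
\end{equation}
Shapes do not depend on $\tau$. Therefore, for $\tau\ge\pi$ and $R\subseteq[n]\setminus\ini(v)$, the pair $(\tau,I\cup R)$ is a presentation if and only if two independent conditions hold:
\begin{enumerate}
\item[(a)] $g(\pi,I\cup R)$ is defined and has the shape of $w$;
\item[(b)] applying a bubble pass in each window turns $\tau$ into $\sigma$.
\end{enumerate}

\smallskip
\emph{Step 2: pushbacks.} By Step 1, condition (a) holds exactly when all the pushbacks are defined, each sweep lands at its prescribed position $q(s)$, and the final anchors are those of $w$.

With the landing positions prescribed, we can follow the anchor of each redundant position $j$ of $v$ on its own. It starts at $a_v(j)$. If $j\in R$, it drops to the preceding initial position of $v$, which must exist. Then it is subjected to the sweeps from the elements $s<j$ of $I$, in decreasing order:
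\begin{itemize}
\item if $j<q(s)$, the current anchor must be less than $s$, and it is unchanged;
\item if $j=q(s)$, the current anchor must be at least $s$, and it becomes $j$;
\item if $j>q(s)$, the anchor becomes $q(s)$ if it lies in $[s,q(s))$, and is unchanged otherwise.
\end{itemize}
The final value must be $a_w(j)$. These requirements involve $R$ only through whether $j\in R$. The anchors of the positions in $\ini(v)$ evolve independently of $R$, and they meet their requirements because a presentation with sweep set $I$ exists.

So each redundant $j$ is required to lie in $R$, forbidden to lie in $R$, or unconstrained. The sets $R$ satisfying (a) thus form an interval in a Boolean lattice.

\smallskip
\emph{Step 3: permutations.} Call $b\in[k]$ a \textbf{record} if $\sigma_b$ exceeds all earlier entries of $\sigma$ in its window. For $L\subseteq N\subseteq[k]$, define $\tau_N$ by cutting $\sigma$ after each place in $N$ and moving the last entry of each piece to the front of that piece.

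We claim that the permutations satisfying (b) are the $\tau_N$ for which $N$ consists of records, and that these are distinct. Given such a permutation $\tau$, let $N$ consist of $L$ and the places $i$ at which the pass makes no swap between $i$ and $i+1$. The pass carries the first entry of each piece to the end of that piece, so $\tau=\tau_N$. The carried entry is the largest one seen so far in its window, so $N$ consists of records. Conversely, suppose $N$ consists of records. Each piece of $\tau_N$ then begins with its largest entry, and these first entries increase along each window. So the pass produces $\sigma$, and it swaps exactly at the places outside $N$. This proves the claim. Each swap removes one inversion, so
\begin{equation}\label{eq:length}
\ell(\tau_N)=\ell(\sigma)+k-|N|.
\end{equation}

Fix such an $N$, and for $i\in[k]$ let $i^+=\min(N\cap[i,k])$. The first $i$ entries of $\tau_N$ form the set
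\begin{equation}\label{eq:prefix}
\{\sigma_1,\dots,\sigma_{i-1},\sigma_{i^+}\},
\qquad\text{where }\sigma_{i^+}=\max(\sigma_i,\dots,\sigma_{i^+}).
\end{equation}
Shrinking $N$ weakly increases every $\sigma_{i^+}$, and $\sigma_{i^+}=\sigma_i$ exactly when $i\in N$. By Ehresmann's criterion, $\tau_N\le\tau_{N'}$ if and only if $N\supseteq N'$.

It remains to impose $\tau_N\ge\pi$. Call $b\in[k]$ \textbf{blocked} if there is an $i\le b$ such that
\[
\sigma_b=\max(\sigma_i,\dots,\sigma_b)
\quad\text{and}\quad
\{\pi_1,\dots,\pi_i\}\not\trianglelefteq\{\sigma_1,\dots,\sigma_{i-1},\sigma_b\}.
\]
This notion depends only on $\pi$ and $\sigma$. If Ehresmann's criterion for $\pi\le\tau_N$ fails at $i$, then $i^+\in N$ is blocked by \eqref{eq:prefix}. Conversely, if $b\in N$ is blocked by way of $i$, then $i\le i^+\le b$. So $\sigma_{i^+}\le\sigma_b$, and the criterion fails at $i$.

Let $B(L)$ be the set of records that are not blocked. We have shown that the permutations $\tau\ge\pi$ satisfying (b) are the $\tau_N$ with
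\[
L\subseteq N\subseteq B(L).
\]
They form a Boolean lattice, whose covers are Bruhat covers by \eqref{eq:length}. Together with Step 2, this proves the first assertion.

\smallskip
\emph{Step 4: uniqueness.} If there is only one presentation with sweep set $I$, then $L=B(L)$. Whether $b$ is a record depends on $L$ only through the left endpoint of the window containing $b$, and hence only through $L\cap[b-1]$. So the equation $L=B(L)$ decides whether $b\in L$ for $b=1,2,\dots,k$ in turn. It has at most one solution, and this solution determines $I$ by \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Uniqueness is part of Lemma~\ref{lem:fibers}. If $v$ and $w$ have the same shape, then $(\sigma,\emptyset)$ is the only presentation and $(v,w)\cong(\pi,\sigma)$. The theorem then follows from (F2).

Otherwise, let $p$ be the first position where the shapes differ. By Lemma~\ref{lem:g}, $K$ is an order ideal of $D$. So it is the face poset of a regular CW complex, with $\hat 0$ as the empty face. By Lemma~\ref{lem:model}, this complex is homotopy equivalent to $(v,w)$. Let
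\[
K'=\{x\in K\mid x+p\in K\}.
\]
This is an order ideal of $K$, and adding or removing $p$ is a perfect matching on it.

If $x\in K\setminus K'$, then $g(x+p)\preceq w$ by Lemma~\ref{lem:g}, and so $g(x+p)=w$. Conversely, every presentation $y=(\tau,S)$ has $\min S=p$, so $y-p\in K\setminus K'$. Thus $y\mapsto y-p$ is an isomorphism from the poset of presentations to $K\setminus K'$. By Lemma~\ref{lem:fibers}, the fibers of the map $(\tau,S)\mapsto S\cap\ini(v)$ on $K\setminus K'$ are Boolean lattices. On each fiber with more than one element, toggling a fixed atom is a perfect matching.

Each of these matchings pairs $(z,0)$ with $(z,1)$ in a poset of the form $Q\times\{0<1\}$, so it is acyclic. Extend the map $(\tau,S)\mapsto S\cap\ini(v)$ to $K$ by sending $K'$ to a new minimum element. The extension is order-preserving. By (F3), we obtain an acyclic matching on $K$. It has no critical element unless there is a rigid presentation $y=(\tau,S)$. In that case its only critical element is $y-p$, which has dimension $\ell(\tau)-\ell(\pi)+|S|-2$.

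Now discard the empty face and apply (F4). If $\hat0$ was matched, its partner becomes a critical vertex. The complex is then homotopy equivalent to a point, or to a point with one cell of the stated dimension attached, which is a sphere. If $\hat0$ was critical, then there are no critical nonempty faces. So the complex is empty, and the stated dimension is $-1$. The formula for $\mu(v,w)$ follows by taking reduced Euler characteristics.
\end{proof}

The proof of Lemma~\ref{lem:fibers} finds the rigid presentation in polynomial time when it exists. Step 4 gives the only candidate for $L$, and hence for $I$ and $\tau=\tau_L$. Step 2 then tests the redundant positions one at a time. Step 1 also shows that $(v,w)$ is contractible whenever $d_v(t)\ge d_w(t)+2$ for some $t$, since then $w$ has no presentation at all.

\begin{example}
For $v=1233$ and $w=1123$, there are five presentations. Four of them have sweep set $\{2\}$, namely those with $\tau\in\{123,132\}$ and $S\in\{\{2\},\{2,4\}\}$. The fifth is the rigid presentation $(123,\{2,3\})$. So the open interval is homotopy equivalent to $S^0$, as in Example~\ref{ex:pentagon}.
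\end{example}

\begin{example}\label{ex:medium}
The Sphere Theorem fails for the medium roast order. Let $k=3$ and $n\ge4$, and take $v=12\,3^{n-2}$ and $w=112\,3^{n-3}$. Counting free positions shows that $C_v$ is dense and $C_w$ has codimension two. Codimension strictly increases in medium roast order, so the open interval from $v$ to $w$ is an antichain.

For $3\le j\le n$, let $u^{(j)}$ be obtained from $v$ by changing its $j$th letter to $2$. Its cell has codimension one and lies in the irreducible hypersurface on which $l_1,l_2,l_j$ are dependent. So the closure of the cell is this hypersurface. It contains $C_w$, because $l_1=l_2$ on $C_w$. The antichain therefore has at least $n-2$ elements, and the medium roast M\"obius function of the interval is at least $n-3$.
\end{example}

Our arguments use the fact that each position carries a single line, so that new letters enter a word one at a time. Rhoades \cite{Rh} has also paved spaces of spanning configurations of subspaces, where several letters can enter at once.

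\begin{open}
Describe the transitive closure of touching for spanning subspace configurations. Are its open intervals contractible or homotopy equivalent to spheres?
\end{open}

\end{document}
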